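\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Question}

\newcommand{\ol}{\overline}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\gm}{\mathfrak{m}}
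\newcommand{\gp}{\mathfrak{p}}
\newcommand{\rbar}{\ol{\rho}}
\newcommand{\Fpbar}{\ol{\F}_p}
\newcommand{\Xsp}{X^{\mathrm{sp}}}
\newcommand{\Ap}{\A_{F,\mathbf{f}}^{(p)}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Valuations of Hilbert eigenforms]{Valuations of Hilbert eigenforms and a mod $p$ Jacquet--Langlands isomorphism: Dicing and patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $p$-adic size of a Hilbert eigenform of weight two and level $U_1(p)$ is governed by its Galois representation at $p$. Its valuation at a point $(A,H)$ is at least $\sum_\theta\min(v_\theta,\deg_\theta H)$, where the $v_\theta$ are the invariants in Breuil's Lattice Conjecture, and this bound is sharp. We also identify spaces of mod $p$ quaternionic modular forms with spaces of Hilbert modular forms cut out by local deformation conditions. These results assume genericity and the Taylor--Wiles condition. For a larger range of characters, and with no Galois-theoretic hypothesis, we prove that the Serre filtration of Diamond, Kassaei and Sasaki is exact on cusp forms. This answers two of their questions in the generic case.
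\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $f$ be a classical newform of weight two and level $\Gamma_1(Np)$, where $p\nmid N$, whose character is non-trivial at $p$. The special fibre of $X_1(Np)$ has two components, and $f$ has a valuation along each. The formula for the Atkin--Lehner pseudo-eigenvalue shows that these valuations differ by the valuation of $a_p(f)$, up to a constant depending on the character. Thus the Galois representation of $f$ at $p$ decides on which components its reduction survives, and hence where it lies in Serre's filtration by forms of level $N$.

Now let $F$ be a totally real field of degree $d>1$ in which $p$ is unramified. The special fibre of the Hilbert modular variety of Iwahori level is a union of $2^d$ smooth varieties. Diamond, Kassaei and Sasaki \cite{DKS} identify them with products of $\P^1$-bundles over quaternionic Shimura varieties. They deduce a filtration on mod $p$ forms of weight two and level $U_1(p)$ whose graded pieces inject into spaces of quaternionic forms. They then ask whether the cokernels are Eisenstein \cite[Question~3]{DKS}, and whether the position of an eigenform is determined by the local invariants in Breuil's Lattice Conjecture \cite[Question~4]{DKS}. The classical argument does not reach this second question. If $p$ is inert, there are $2^d$ valuations to compare, but there is only one Hecke eigenvalue at $p$, and only two of the $2^d$ varieties have cusps.

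We answer both questions affirmatively under genericity hypotheses. The main point is that the coordinates of a local Galois deformation ring supply the missing Hecke operators. There is one for each embedding of $F$, and it carries one geometric integral structure on Hilbert modular forms exactly onto the next. This gives an isomorphism between spaces of mod $p$ quaternionic and Hilbert modular forms, and it determines all $2^d$ valuations of an eigenform.

The closest earlier result is the proof of Breuil's conjecture \cite{Br} by Emerton, Gee and Savitt \cite{EGS}, extended to higher weights by Chan \cite{Ch}. That concerns lattices in a representation of $\GL_2(\CO_F/p)$ induced by \'etale cohomology. Our lattices are defined by orders of poles along the special fibre, and no comparison with \'etale cohomology is used. We take from \cite{EGS} the description of the deformation rings, and the idea of finding the annihilator of a quotient of lattices from the support of a Cohen--Macaulay patched module. In the \'etale setting, the necessary exactness and supports come from representation theory and local-global compatibility. Here they have to be extracted from the geometry of the special fibre. For other uses of patching in coherent cohomology, see \cite{CG} and \cite{Bao}.

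\subsection{Exactness of the Serre filtration}
We follow the notation of \cite{DKS}. Let $\CO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$, and normalize valuations by $\val(p)=1$. Let $\Theta=\coprod_{v|p}\Theta_v$ be the set of homomorphisms $\CO_F\to\F$. Let $\phi$ denote Frobenius, and write $\theta^{\pm}=\phi^{\pm1}\circ\theta$. Let $U=U^p\GL_2(\CO_{F,p})$ be a sufficiently small level, and fix a character
$$\chi=\prod_{\theta\in\Theta}\theta^{m_\theta}\quad\text{of }(\CO_F/p)^\times,\qquad\text{with }1\le m_\theta\le p-2\text{ for all }\theta.$$
We also write $\chi$ for its Teichm\"uller lift.

Let $Y$ be the model over $\CO$ of level $U_0(p)$. Forms of parallel weight two, level $U_1(p)$ and character $\chi$ are the sections of a line bundle $\CF$ on $Y$. We write $S$ and $\ol S$ for the spaces of cusp forms over $\CO$ and $\F$.

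The special fibre of $Y$ is the union of varieties $\ol Y_0(p)_J$ for $J\subset\Theta$. The same subsets index the Jordan--H\"older factors $\sigma_J$ of the mod $p$ principal series $\Ind(1\otimes\chi)$. Let $\Sigma_J$ be the set of $\theta$ such that exactly one of $\theta,\theta^+$ lies in $J$. Let $\ol Y_{\Sigma_J}$ be the mod $p$ Shimura variety of the quaternion algebra ramified at $\Sigma_J$, and let
$$G_J\subset H^0(\ol Y_{\Sigma_J},\CA_{\chi,J})$$
be the space of cusp forms of the weight corresponding to $\sigma_J$. This is the whole space unless $\Sigma_J=\emptyset$. We give it the $\F$-structure coming from $\ol Y_0(p)_J$.

\begin{itheorem}\label{A}
The map $S/\varpi S\to\ol S$ is an isomorphism, and the Serre filtration induces Hecke-equivariant isomorphisms
$$\gr^j\ol S\ \xrightarrow{\ \sim\ }\ \bigoplus_{|J|=j}G_J\qquad(0\le j\le d).$$
In particular the cokernels in \cite[Question~3]{DKS} are Eisenstein for these characters $\chi$.
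\end{itheorem}

Here and below, Hecke-equivariance means compatibility with the action of $\GL_2(\Ap)$ as $U$ varies. The proof, in \S\ref{ss:van}, applies Kodaira vanishing to each component, without any condition relating $p$ to $d$. For level prime to $p$, this approach to lifting is due to Lan and Suh \cite{LS}; see also S.~Yang \cite{YS}.

\subsection{A Jacquet--Langlands isomorphism}
Let $\gm$ be a maximal ideal of the Hecke algebra of $S$, generated by the operators at primes not dividing $p$ or the level, and let $\rbar:G_F\to\GL_2(\F)$ be the associated representation. The remaining results are proved under the following hypothesis, which forces $p\ge7$.

\begin{itemize}
\item[\textbf{(H)}] We have $3\le m_\theta\le p-4$ for all $\theta$; the restriction of $\rbar$ to $G_{F(\zeta_p)}$ is absolutely irreducible; and $\rbar|_{G_{F_v}}$ is generic \cite[Def.~2.1.1]{EGS} for all $v|p$.
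\end{itemize}

No minimality is required of $U$. Let $W(\rbar)$ be the set of Serre weights of $\rbar$. Let $R^\tau$ be the completed tensor product over $v|p$ of the potentially Barsotti--Tate lifting rings of the type $\tau$ determined by $\chi$. It acts on $S_\gm$ through the Hecke algebra. By \cite{BM,EGS}, it contains elements $x_\theta,y_\theta$ with $x_\theta y_\theta=p$ such that
\begin{equation}\label{pJ}
\gp_J=(\varpi)+(x_\theta)_{\theta\in J}+(y_\theta)_{\theta\notin J}
\end{equation}
defines the component of $R^\tau/\varpi$ labelled by $\sigma_J$ if $\sigma_J\in W(\rbar)$, and is the unit ideal otherwise. These conditions determine $x_\theta$ and $y_\theta$ up to units.

For $f\in S[1/p]$, let $\val_J(f)$ be the least valuation of $f$ at a generic point of $\ol Y_0(p)_J$. For $I\subset\Theta$, define the lattice
$$S_I=\{\,f\in S[1/p]\ \mid\ \val_J(f)\ge-|I\cap J|\text{ for all }J\,\},$$
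so that $S_\emptyset=S$.

\begin{itheorem}\label{B}
Assume \textup{(H)}. Then $x_\theta\, S_{I\cup\{\theta\},\gm}=S_{I,\gm}$ for all $I\subset\Theta$ and $\theta\notin I$.
\end{itheorem}

Thus the Serre filtration and the quaternionic forms can both be recovered from the action of $R^\tau$ on Hilbert modular forms:

\begin{icorollary}\label{C}
Assume \textup{(H)}.
\begin{enumerate}
\item For every $J$ there is a Hecke-equivariant isomorphism $G_{J,\gm}\cong\ol S_\gm[\gp_J]$.
\item The eigenspace $G_J[\gm]$ is isomorphic to $\ol S[\gm]$ if $\sigma_J\in W(\rbar)$, and is zero otherwise.
\item $\Fil^j\ol S_\gm=\sum_{|J|=j}\bigl(\prod_{\theta\in J}y_\theta\bigr)\ol S_\gm$.
\end{enumerate}
\end{icorollary}

Part (2) shows that the non-zero eigenspaces on the various $\ol Y_{\Sigma_J}$ all afford the same representation of $\GL_2(\Ap)$. It includes a quaternionic form of the geometric Serre weight conjecture of \cite{DS} for these weights.\footnote{Work on the quaternionic form of that conjecture is listed in the references of \cite{PW}. We have not seen it, and claim no priority for the non-vanishing criterion.}

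To prove Theorem~\ref{B}, we must know which component of $R^\tau/\varpi$ supports $G_J$. We show in \S\ref{ss:sp} that a form in $G_J$ is determined by its values at the superspecial points. As in Serre's letters \cite{Se}, these values constitute a form on a definite quaternion algebra, and so $G_J$ satisfies a second potentially Barsotti--Tate condition. The two types have only the weight $\sigma_J$ in common. This way of isolating a weight by means of types goes back to Gee \cite{Gee}.

\subsection{Valuations of eigenforms}
Let $f\in S_\gm$ be an eigenform, scaled so that $f\notin\varpi S$, and put
$$v_\theta=\val x_\theta(\rho_f)\in[0,1].$$
These numbers depend only on the $\CO$-linear representations $\rho_f|_{G_{F_v}}$ for $v|p$. Up to labelling, they are the valuations of Frobenius on the Dieudonn\'e module that appear in Breuil's conjecture; see \cite[\S8]{EGS}.

A point $P\in Y(\ol\Z_p)$ gives an abelian scheme with a finite flat subgroup scheme $H$. Its partial degrees $\deg_\theta P\in[0,1]$ are defined by $\omega_{H,\theta}\cong\ol\Z_p/p^{\deg_\theta P}$. They are coordinates on the valuation hypercube of Goren and Kassaei \cite{GK}. We compute $\val f(P)$ using any generator of $P^*\CF$.

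\begin{itheorem}\label{D}
Assume \textup{(H)}, and let $f$ be as above.
\begin{enumerate}
\item For every $P\in Y(\ol\Z_p)$,
$$\val f(P)\ \ge\ \sum_{\theta\in\Theta}\min(v_\theta,\deg_\theta P).$$
\item Let $\mu\in((0,1)\cap\Q)^\Theta$ satisfy $\mu_\theta\ne v_\theta$ for all $\theta$. There is a superspecial point such that equality holds for every $P$ which reduces to it and has partial degrees $\mu$.
\item For every $J\subset\Theta$, we have $\val_J(f)=\sum_{\theta\notin J}v_\theta$.
\end{enumerate}
\end{itheorem}

Reducing part (3) modulo $\varpi$ answers \cite[Question~4]{DKS} under (H):

\begin{icorollary}\label{E}
Let $J_f=\{\theta\mid v_\theta>0\}$ and $j=|J_f|$. The reduction of $f$ lies in $\Fil^j\ol S$, and its image in $\gr^j\ol S$ is a non-zero element of the summand $G_{J_f}$.
\end{icorollary}

\subsection{Questions}
Our results leave the following open.

\begin{problem}
What happens when some $m_\theta$ is $0$ or $p-1$? The line bundles to which we apply Kodaira vanishing need not then be nef, and we do not settle \cite[Question~3]{DKS} for these characters. Nor do we settle \cite[Question~4]{DKS} outside (H).
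\end{problem}

\begin{problem}
Is there an analogue of Theorem~\ref{B} for cuspidal types, using quaternion algebras ramified above $p$, or for the higher weights of \cite{Ch}?
\end{problem}

\begin{problem}
On the walls $\deg_\theta P=v_\theta$, the leading terms of $f$ can cancel. Do the zeros of $f$ on these walls encode finer invariants of $\rho_f|_{G_{F_v}}$?
\end{problem}

\section{Iwahori level structures}

\subsection{The compactified model}

\subsubsection{Raynaud bundles}
We always assume that $U$ is small enough for the constructions of \cite[\S4.1]{DKS}. The universal subgroup $H$ on $Y$ is then a Raynaud scheme. It is described by line bundles $\CL_\theta$ and sections
$$a_\theta\in H^0(Y,\CL_\theta\CL_{\theta^-}^{-p}),\qquad b_\theta\in H^0(Y,\CL_\theta^{-1}\CL_{\theta^-}^{p}),$$
denoted $s_{\theta^-}$ and $t_{\theta^-}$ in \cite[\S4.1.2]{DKS}. We rescale $a_\theta$ by a constant unit so that $a_\theta b_\theta=p$. These data are Hecke-equivariant and defined over $W(\F)$. The cokernel of $a_\theta$ is $\omega_{H,\theta}$, so $\deg_\theta P=\val a_\theta(P)$. It also follows that on the special fibre, $a_\theta$ generates the same ideal as the $\theta$-component of the tangent map of the universal isogeny. The same holds for $b_\theta$ and the dual isogeny.

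\subsubsection{The boundary}
Let $X$ be a toroidal compactification of $Y$ for a smooth projective cone decomposition, chosen so that the boundary $C$ has simple normal crossings. We use the following facts; see \cite[\S\S3--4]{Dia}. The scheme $X$ is normal, flat and projective over $\CO$, and is smooth along $C$. On the Tate objects, each $H[v]$ is multiplicative or constant. Hence the Raynaud data extend to $X$, and at each point of $C$ one of $a_\theta,b_\theta$ is a unit.

Let $X_J$ be the closure of $\ol Y_0(p)_J$ in the special fibre $\ol X$. It is defined in $\ol X$ by the equations $a_\theta=0$ for $\theta\notin J$ and $b_\theta=0$ for $\theta\in J$. If $\Sigma=\Sigma_J$ is non-empty, then $X_J$ does not meet $C$, and by \cite[Thm.~5.3.1]{DKS} we have
\begin{equation}\label{JL}
X_{J,\Fpbar}\cong\prod_{\theta\in\Sigma}\P_{\ol Y_\Sigma}(\CV_\theta),
\end{equation}
the product being fibred over $\ol Y_\Sigma$. If $\Sigma_J=\emptyset$, then $X_J$ is a smooth toroidal compactification of the mod $p$ Hilbert modular variety of level $U$.

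\subsubsection{Local structure}
Let $\ol P\in X(\Fpbar)$, and let $T$ be the set of $\theta$ for which $a_\theta$ and $b_\theta$ both vanish at $\ol P$. Let $\breve\CO$ be the completed maximal unramified extension of $\CO$, and trivialize the line bundles near $\ol P$. By \cite[Thm.~4.3.1]{DKS} and flatness, the completed local ring of $X_{\breve\CO}$ at $\ol P$ is
\begin{equation}\label{local}
R_0[[a_\theta,b_\theta]]_{\theta\in T}/(a_\theta b_\theta-p)_{\theta\in T},
\end{equation}
where $R_0$ is a power series ring over $\breve\CO$ in $d-|T|$ variables. The points with $T=\Theta$ form the finite reduced scheme $\Xsp=\bigcap_JX_J$. They correspond to superspecial abelian varieties with $H$ the kernel of Frobenius.

\subsection{A cube of lattices}

\subsubsection{Twisted dualizing sheaves}
By \cite[\S\S6.1.4, 6.3.1]{DKS}, the bundle $\CF$ is $\CK_{Y/\CO}\otimes\bigotimes_\theta\CL_\theta^{m_\theta-p+1}$, where $\CK$ denotes the dualizing sheaf. We extend it to $X$ using $\CK_{X/\CO}$, so that its sections are the cusp forms. For $I\subset\Theta$, put
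$$\CF_I=\CK_{X/\CO}\otimes\bigotimes_\theta\CL_\theta^{\lambda_{I,\theta}},\qquad
\lambda_{I,\theta}=m_\theta-p+1+p\one_I(\theta^+)-\one_I(\theta).$$
For $\theta\notin I$ we have maps $b_\theta:\CF_I\to\CF_{I\cup\{\theta\}}$ and $a_\theta:\CF_{I\cup\{\theta\}}\to\CF_I$. We regard $b_\theta$ as an inclusion, so that $a_\theta$ becomes multiplication by $p$. Since $X$ is normal and $b_\theta$ has valuation $\one_J(\theta)$ along $X_J$, we have $H^0(X,\CF_I)=S_I$.

Let $\CG_J=\CF_J|_{X_J}$. The Serre filtration is induced by the filtration of $\CF|_{\ol X}$ whose $j$th step is generated by the $\prod_{\theta\in J}a_\theta$ with $|J|=j$. By \cite[\S6.2]{DKS}, this step consists of the sections vanishing on every $X_J$ with $|J|<j$, and the $j$th graded piece is $\bigoplus_{|J|=j}\CG_J$. These statements are local, and are clear along $C$. By \cite[\S6.3]{DKS}, we have $H^0(X_J,\CG_J)=G_J$ and $\sigma_J=\bigotimes_\theta(\det^{\ell_\theta}\Sym^{n_\theta})_\theta$, with exponents as in the following table. The table also defines signs $\epsilon_\theta$ and $s_\theta$.
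\begin{equation}\label{table}
\begin{array}{l|c|c|c|c}
&\ell_\theta&n_\theta&\epsilon_\theta&s_\theta\\ \hline
\theta\notin J,\ \theta^+\notin J&0&m_\theta&1&1\\
\theta\in J,\ \theta^+\notin J&0&m_\theta-1&1&-1\\
\theta\notin J,\ \theta^+\in J&m_\theta+1&p-2-m_\theta&-1&-1\\
\theta\in J,\ \theta^+\in J&m_\theta&p-1-m_\theta&-1&1
\end{array}
\end{equation}
Thus $s_\theta=\epsilon_\theta\epsilon_{\theta^-}$ is $-1$ exactly on $\Sigma_J$, and
\begin{equation}\label{lambda}
\lambda_{J,\theta}=-\epsilon_\theta(p-1-n_\theta).
\end{equation}

\subsubsection{Dicing}
We need a variant of the dicing of \cite{DKS} for the other vertices and faces of the cube. For $J_0\subset J_1$, let $X[J_0,J_1]$ be the reduced union of the $X_J$ with $J_0\subset J\subset J_1$. By (\ref{local}), it is defined in $\ol X$ by the $b_\theta$ for $\theta\in J_0$ and the $a_\theta$ for $\theta\notin J_1$.

\begin{lemma}\label{dice}
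If $J_0\subset I\subset J_1$, then $\CF_I|_{X[J_0,J_1]}$ has a Hecke-equivariant filtration whose graded pieces are the $\CG_J$ with $J_0\subset J\subset J_1$.
\end{lemma}
\begin{proof}
We induct on $|J_1-J_0|$, the case $J_0=J_1$ being the definition of $\CG_I$. Choose $\theta\in J_1-J_0$, and put $X'=X[J_0,J_1-\{\theta\}]$ and $X''=X[J_0\cup\{\theta\},J_1]$. By (\ref{local}), we have an exact sequence
\begin{align*}
0\to\CF_{I-\{\theta\}}|_{X'}\xrightarrow{\,b_\theta\,}\CF_I|_{X[J_0,J_1]}\to\CF_I|_{X''}\to0&\qquad\text{if }\theta\in I,\\
0\to\CF_{I\cup\{\theta\}}|_{X''}\xrightarrow{\,a_\theta\,}\CF_I|_{X[J_0,J_1]}\to\CF_I|_{X'}\to0&\qquad\text{if }\theta\notin I.
\end{align*}
In each case the induction hypothesis applies to the outer terms.
\end{proof}

\section{Positivity on the components}

In this section we fix $J$, write $\Sigma=\Sigma_J$ and $Z=X_{J,\Fpbar}$, and write $C$ also for the boundary of $Z$.

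\subsection{Divisor classes}

\subsubsection{Relations}
Let $Z_\theta$ be the divisor on $Z$ cut out by $b_\theta$ if $\theta\notin J$, and by $a_\theta$ if $\theta\in J$. For $T\subset\Theta$, the intersection $Z_T=\bigcap_{\theta\in T}Z_\theta$ is smooth of dimension $d-|T|$. It does not meet $C$ unless $T=\emptyset$.

We work in $\mathrm{Pic}(Z)\otimes\Q$, where the determinant bundles $\delta_\theta$ vanish since $\delta_\theta\cong\delta_{\theta^-}^p$. Put $u_\theta=\epsilon_\theta[\CL_\theta]$. By \cite[\S5.4.2]{DKS}, this is the class of $\omega_\theta$ if $\theta\notin\Sigma$, and of $\CO(1)_\theta$ if $\theta\in\Sigma$. When $\Sigma=\emptyset$, the Tate objects show that this identification extends over $C$, using the canonical extension of $\omega_\theta$. The definition of $Z_\theta$ and the Kodaira--Spencer isomorphism give
\begin{equation}\label{classes}
[Z_\theta]=pu_{\theta^-}-s_\theta u_\theta,\qquad[\CK_Z(C)]=\sum_\theta2s_\theta u_\theta .
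\end{equation}

Let $A_2$ be the target of the universal isogeny. On components $X_{J'}$ with $\theta\notin J'$, the Hodge line in $\mathcal H^1_{\mathrm{dR}}(A_2)_\theta$ is $\CL_{\theta^-}^p$ \cite[\S6.3.1]{DKS}. On those with $\theta\in J'$, the quotient by this line is $\CL_\theta$ \cite[\S5.4.1]{DKS}. The divisor $Z_\theta$ lies on a component of each kind, so $\CL_{\theta^-}^p\CL_\theta$ is torsion on it. That is,
\begin{equation}\label{onZ}
pu_{\theta^-}+s_\theta u_\theta=0\quad\text{on }Z_\theta .
\end{equation}
Combining (\ref{classes}) and (\ref{onZ}) gives $p^2u_{\theta^-}^2=u_\theta^2$ in the rational Chow ring of $Z$. Going around a Frobenius orbit, we find that
\begin{equation}\label{square}
u_\theta^2=0\quad\text{for all }\theta.
\end{equation}

\subsubsection{Nef and ample classes}
The ample cones of the varieties $\ol Y_\Sigma$ were predicted in \cite{TX} and determined by D.~Yang \cite{YD}. We need only the following elementary criterion. It uses the familiar device of writing a class on each stratum in terms of Hasse invariants, as in \cite{BGKS}.

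\begin{lemma}\label{nef}
Let $T\subset\Theta$ and $c\in\Q_{\ge0}^\Theta$. Suppose that
\begin{equation}\label{ineq}
c_\theta\ge\sum_{i\ge1}p^{-i}c_{\phi^{-i}\circ\theta}\qquad\text{whenever }\theta^+\notin T.
\end{equation}
Then $\sum c_\theta u_\theta$ is nef on $Z_T$.
\end{lemma}
\begin{proof}
Let $\Gamma\subset Z_T$ be an irreducible curve. Enlarging $T$, we may assume that $\Gamma\not\subset Z_\theta$ for $\theta\notin T$. On $Z_T$, the relations (\ref{classes}) and (\ref{onZ}) read
$$pu_\theta=\begin{cases}\pm u_{\theta^+}+[Z_{\theta^+}]&\text{if }\theta^+\notin T,\\ \pm u_{\theta^+}&\text{if }\theta^+\in T.\end{cases}$$
Substituting repeatedly and summing the resulting geometric series gives
$$\sum_\theta c_\theta u_\theta=\frac1p\sum_{\theta^+\notin T}\Bigl(c_\theta+\sum_{i\ge1}\pm p^{-i}c_{\phi^{-i}\circ\theta}\Bigr)[Z_{\theta^+}]$$
on $Z_T$. The coefficients are non-negative, so the degree on $\Gamma$ is too.
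\end{proof}

\begin{corollary}\label{ample}
Suppose that $1\le c_\theta\le p-1$ for all $\theta$. Then $\sum c_\theta u_\theta-C'$ is ample for some $\Q$-divisor $C'$ supported on $C$, with coefficients in $[0,1)$.
\end{corollary}
\begin{proof}
The right side of (\ref{ineq}) is at most $1$, with equality only if $c$ is identically $p-1$ on the orbit of $\theta$. Since $p>2$, the inequalities are all strict. Every class in the span of the $u_\theta$ close to $\sum c_\theta u_\theta$ is therefore nef.

There is an ample class $h-C''$ with $h$ in this span and $C''\ge0$ supported on $C$. If $\Sigma=\emptyset$, take $h$ to be the Hodge class $\sum u_\theta$ and use that the cone decomposition is projective. If $\Sigma\ne\emptyset$, the Hodge bundle of the unitary abelian scheme is ample on $\ol Y_\Sigma$ and is proportional to $\sum_{\theta\notin\Sigma}u_\theta$. By (\ref{JL}) we may then take $h=N\sum_{\theta\notin\Sigma}u_\theta+\sum_{\theta\in\Sigma}u_\theta$ with $N$ large. In either case, put $C'=tC''$ for a small rational $t>0$.
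\end{proof}

\subsection{Cohomological vanishing}\label{ss:van}

\subsubsection{Kodaira vanishing}
The next lemma is the vanishing theorem of Deligne, Illusie and Raynaud, in Hara's form. The observation that a splitting of the cotangent bundle replaces the bound on the dimension is in \cite{AS}, and in \cite{Zh} for the logarithmic case.

\begin{lemma}\label{kodaira}
Let $V$ be smooth and projective over $\Fpbar$, and $D$ a simple normal crossings divisor. Suppose that $(V,D)$ lifts to $W_2(\Fpbar)$ and that $\Omega^1_V(\log D)$ is a direct sum of line bundles. If $L$ is an ample $\Q$-divisor whose fractional part is supported on $D$, then $H^i(V,\CK_V(\lceil L\rceil))=0$ for $i>0$.
\end{lemma}
\begin{proof}
Write $\Omega^\bullet=\Omega_V^\bullet(\log D)$. The lifting gives a morphism $\Omega^1[-1]\to\mathrm{Fr}_*\Omega^\bullet$ in the derived category, inducing the inverse Cartier operator \cite[\S4.2]{DI}. Restrict it to the line bundle summands, and multiply the resulting morphisms over each set of distinct summands. Since the Cartier isomorphism is multiplicative, we obtain an isomorphism $\bigoplus_i\Omega^i[-i]\cong\mathrm{Fr}_*\Omega^\bullet$.

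Let $h^n(L)=\sum_{i+j=n}\dim H^j(V,\Omega^i(-\lceil L\rceil))$. Then
$$h^n(L)=\dim\mathbb H^n(V,\Omega^\bullet(-p\lceil L\rceil))=\dim\mathbb H^n(V,\Omega^\bullet(-\lceil pL\rceil))\le h^n(pL).$$
The second equality holds by \cite[Lemma~3.3]{Ha}, because $0\le p\lceil L\rceil-\lceil pL\rceil\le(p-1)D$. For $n<\dim V$ and $r$ large, $h^n(p^rL)=0$ by Serre duality and Serre vanishing. Hence $H^n(V,\CO(-\lceil L\rceil))=0$ for $n<\dim V$, and we conclude by duality.
\end{proof}

\begin{proposition}\label{van}
We have $H^i(X_J,\CG_J)=0$ for all $i>0$.
\end{proposition}
\begin{proof}
By adjunction, $\CK_{X/\CO}|_Z=\CK_Z(\sum Z_\theta)$. Hence $\CG_J=\CK_Z\otimes\CN$, where by (\ref{lambda}) and (\ref{classes})
\begin{equation}\label{N}
[\CN]=\sum_\theta(n_\theta+1-s_\theta)u_\theta.
\end{equation}
In the four rows of (\ref{table}), the coefficient is $m_\theta$, $m_\theta+1$, $p-m_\theta$ and $p-1-m_\theta$. These all lie in $[1,p-1]$. By Corollary~\ref{ample}, it remains to check the hypotheses of Lemma~\ref{kodaira} on $(Z,C)$.

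If $\Sigma=\emptyset$, the pair lifts as a toroidal compactification, and the Kodaira--Spencer isomorphism splits $\Omega^1_Z(\log C)$. Suppose that $\Sigma\ne\emptyset$. Then $\ol Y_\Sigma$ has a smooth model over $W(\Fpbar)$ \cite[\S2.3.3]{DKS}. The bundles $\P(\CV_\theta)$ lift to this model: the de Rham bundles exist on the unitary moduli space, and the units obstructing their descent act by scalars. So $Z$ lifts, by (\ref{JL}). The Gauss--Manin connections on the $\CV_\theta$ split $\Omega^1_Z$ as the sum of the pull-backs of $\Omega^1_{\ol Y_\Sigma}$ and of the line bundles $\Omega^1_{\P(\CV_\theta)/\ol Y_\Sigma}$. Finally, $\Omega^1_{\ol Y_\Sigma}$ is a sum of line bundles by \cite[\S3.2.1]{DKS}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{A}}
We first record the consequences for the lattices $S_I$. Write $\ol S_I=H^0(\ol X,\CF_I)$.

\begin{corollary}\label{exact}
For every $I$ we have $S_I/\varpi S_I=\ol S_I$, and the restriction map $\ol S_I\to G_I$ is surjective. If $\theta\notin I$, then
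\begin{enumerate}
\item $S_{I\cup\{\theta\}}/S_I$ has a Hecke-equivariant filtration whose graded pieces are spaces $G_J$ with $\theta\in J$;
\item $S_I/pS_{I\cup\{\theta\}}$ has such a filtration whose graded pieces are spaces $G_J$ with $\theta\notin J$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{van}, no subquotient of the filtrations in Lemma~\ref{dice} has higher cohomology. The top graded piece of $\CF_I|_{\ol X}$ is $\CG_I$, which gives the surjectivity. Also $H^1(\ol X,\CF_I)=0$, so $H^1(X,\CF_I)=0$ by Nakayama's Lemma, and therefore $S_I/\varpi S_I=\ol S_I$.

It also follows that $S_{I\cup\{\theta\}}/S_I$ is the space of sections of $\CF_{I\cup\{\theta\}}$ on the zero scheme of $b_\theta$. Our data are defined over $W(\F)$ and $b_\theta$ divides $p$, so this scheme is $X[\{\theta\},\Theta]\otimes_\F\CO/p$. Filtering $\CO/p$ by powers of $\varpi$ and applying Lemma~\ref{dice} gives (1). The same argument with $a_\theta$ gives (2).
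\end{proof}

The case $I=\emptyset$ is the first assertion of Theorem~\ref{A}. The graded pieces of the Serre filtration on $\CF|_{\ol X}$ have no higher cohomology, so neither do its steps. Taking global sections gives the second assertion.

Thus the image of each injection of \cite{DKS} contains all cusp forms. Its cokernel is a quotient of $\bigoplus H^0(\ol Y_{\Sigma_J},\CA_{\chi,J})/G_J$, to which only those $J$ with $\Sigma_J=\emptyset$ contribute. These quotients embed in spaces of constant terms at the cusps, where every Hecke eigensystem is Eisenstein. This proves Theorem~\ref{A}.

\subsection{Restriction to superspecial points}\label{ss:sp}
For the rest of the paper we assume that $3\le m_\theta\le p-4$ for all $\theta$. The following argument is in the spirit of the study of divisibility by partial Hasse invariants in \cite{DK}.

\begin{proposition}\label{inj}
The restriction map $G_J\to H^0(\Xsp,\CG_J)$ is injective.
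\end{proposition}
\begin{proof}
By (\ref{classes}) and (\ref{N}), the class of $\CG_J(C)$ is $\sum g_\theta u_\theta$ with $g_\theta=n_\theta+1+s_\theta$. Our assumption gives $0\le g_\theta\le p-2$.

Order $\Theta$ by listing the orbits $\Theta_v$ one after another, each in the form $\theta,\phi^{-1}\circ\theta,\phi^{-2}\circ\theta,\dots$. Let $T$ be a proper initial segment and $\eta\in\Theta_v$ the next element. It suffices to show that restriction from $Z_T$ to $Z_{T\cup\{\eta\}}$ is injective on sections of $\CG_J(C)$. We do this by showing that $\CG_J(C-Z_\eta)$ has negative intersection with a product of nef classes on each connected component $Z'$ of $Z_T$.

Let $e=|\Theta_v|$. Put $\theta_t=\phi^{-t-1}\circ\eta$ and $u_t=u_{\theta_t}$ for $0\le t\le e-1$, so that $\theta_0=\eta^-$ and $\theta_{e-1}=\eta$. Then $T\cap\Theta_v=\{\theta_r,\dots,\theta_{e-2}\}$ for some $r$ with $0\le r\le e-1$. By (\ref{onZ}), on $Z'$ we have $u_t=\pm p^{r-t}u_r$ for $t\ge r$, and $u_\theta=0$ for $\theta$ in the earlier orbits. Every $u_\theta$ is thus expressed in terms of those indexed by
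$$\Lambda=\{\theta_0,\dots,\theta_r\}\cup\bigcup_{v'\text{ after }v}\Theta_{v'},$$
and $|\Lambda|=\dim Z'$.

The class $\sum_{\theta\in\Theta}u_\theta$ has positive top self-intersection on $Z'$. Indeed it is ample if $\Sigma\neq\emptyset$, by Corollary~\ref{ample}; otherwise it is ample on the minimal compactification and $Z'\not\subset C$. Its coefficients in terms of $\Lambda$ are positive. By (\ref{square}), it follows that $\prod_{\theta\in\Lambda}u_\theta$ has positive degree on $Z'$.

Put $h_v=\sum_{t=0}^r(p/2)^tu_t$, and put $h_{v'}=\sum_{\theta\in\Theta_{v'}}u_\theta$ for $v'$ after $v$. These classes are nef on $Z_T$ by Lemma~\ref{nef}. For $h_v$, note that (\ref{ineq}) is required at $\theta_t$ only when $t\le r$, and that its right side is then at most $(p/2)^t\sum_{i\ge1}2^{-i}$.

Since $[Z_\eta]=pu_0-s_\eta u_{e-1}$, the part of the class of $\CG_J(C-Z_\eta)$ coming from $\Theta_v$ is $-pu_0+\sum_{t=0}^rg_t'u_t$ on $Z'$, where
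$$g'_t\le p-2\quad\text{for }t<r,\qquad g'_r\le(p-2)\sum_{i=0}^{e-1-r}p^{-i}+p^{r+1-e}<p.$$
By (\ref{square}), the intersection of $\CG_J(C-Z_\eta)$ with $h_v^r\prod_{v'}h_{v'}^{|\Theta_{v'}|}$ on $Z'$ is a positive multiple of
$$-p+\sum_{t=0}^rg_t'(2/p)^t\ <\ -p+(p-2)\sum_{t=0}^{r-1}(2/p)^t+p(2/p)^r\ =\ 0.\qedhere$$
\end{proof}

\section{Tame types}

\subsection{Superspecial types}

\subsubsection{Jordan--H\"older factors}
Regard $\mathsf T=(\F_{p^2}\otimes\CO_F/p)^\times$ as a maximal torus of $\GL_2(\CO_F/p)$. It is split at $v$ exactly when $|\Theta_v|$ is even. Fix an embedding $\iota:\F_{p^2}\to\F$, and put $\alpha_\theta=\iota\otimes\theta$ and $\beta_\theta=\iota^p\otimes\theta$. The character group of $\mathsf T$ is generated by these, subject only to the relations
\begin{equation}\label{rel}
\alpha_\theta^p=\beta_{\theta^+},\qquad\beta_\theta^p=\alpha_{\theta^+}.
\end{equation}
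Let $\psi_J=\prod_\theta\alpha_\theta^{\lambda_{J,\theta}}$. Let $V(\psi_J)$ be the Deligne--Lusztig representation of $\GL_2(\CO_F/p)$ attached to its Teichm\"uller lift, with the sign chosen so that its dimension is positive. We write $\JH$ for the set of Jordan--H\"older factors of the reduction of a representation.

\begin{lemma}\label{JH}
The character $\psi_J$ is regular at each $v|p$, and
$$\JH(V(\psi_J))\cap\JH(\Ind(1\otimes\chi))=\{\sigma_J\}.$$
\end{lemma}
\begin{proof}
We first claim that if
\begin{equation}\label{char}
\psi_J=\prod_\theta\gamma_\theta^{\lambda_{J',\theta}}\qquad\text{with }\gamma_\theta\in\{\alpha_\theta,\beta_\theta\},
\end{equation}
then $J'=J$ and $\gamma_\theta=\alpha_\theta$ for all $\theta$. By (\ref{rel}), there are integers $A_\theta,B_\theta$ such that the exponents of $\alpha_\theta$ and $\beta_\theta$ on the two sides differ by $pA_\theta-B_{\theta^-}$ and $pB_\theta-A_{\theta^-}$ respectively. These differences have absolute value at most $p+1$. Hence the largest of the $|A_\theta|$ and $|B_\theta|$ is at most $(p+1)/(p-1)<2$, and every difference is congruent to $0$ or $\pm1$ modulo $p$. But $3\le|\lambda_{J',\theta}|\le p-3$ by (\ref{lambda}), so no $\gamma_\theta$ is $\beta_\theta$. Then $pB_\theta=A_{\theta^-}$ for all $\theta$, so all the $A_\theta$ and $B_\theta$ vanish. Thus $\lambda_{J'}=\lambda_J$, and $J'=J$.

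Taking $J'=J$ and $\gamma_\theta=\beta_\theta$ exactly on $\Theta_v$ in the claim proves the regularity at $v$.

Now use the description of projective envelopes in \cite[\S3]{BP}. Let $g$ be semisimple, and let $z_\theta,z'_\theta$ be the Teichm\"uller lifts of the eigenvalues of $\theta(g)$. For a weight with exponents $\ell_\theta$ and $1\le n_\theta\le p-2$, the Brauer character of the projective envelope at $g$ is
$$\St(g)\prod_\theta(z_\theta z_\theta')^{\ell_\theta-k_\theta}\bigl(z_\theta^{k_\theta}+z_\theta'^{\,k_\theta}\bigr),\qquad k_\theta=p-1-n_\theta,$$
where $\St$ is the Steinberg character. For $\sigma_{J'}$, this equals $\St(g)\prod_\theta(z_\theta^{\lambda_{J',\theta}}+z_\theta'^{\,\lambda_{J',\theta}})$ by (\ref{table}) and (\ref{lambda}). Since $\St\otimes V(\psi_J)$ is induced from the character $\psi_J$ of $\mathsf T$, Frobenius reciprocity shows that the multiplicity of $\sigma_{J'}$ in the reduction of $V(\psi_J)$ is the number of solutions of (\ref{char}). The claim now gives the lemma.
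\end{proof}

\subsubsection{Forms on the superspecial locus}
For a tame inertial type $\tau'=(\tau'_v)_{v|p}$, let $\sigma(\tau')$ be the associated representation of $\GL_2(\CO_F/p)$, as in \cite{EGS}. Define $\tau$ and $\tau_J$ by $\sigma(\tau)=\Ind(1\otimes\chi)$ and $\sigma(\tau_J)=V(\psi_J)$. Both are non-scalar at every $v$. They have the same determinant, since $\psi_J$ restricts to $\chi$ on $(\CO_F/p)^\times$.

There are two usual normalizations of the Galois representation of a weight two form, exchanged by $\rho\mapsto\rho^\vee(-1)$. We use the one for which forms with character $\chi$ have type $\tau$, for every $\chi$. Local-global compatibility at $p$ in the residually irreducible case is proved in \cite{Ki1}.

\begin{lemma}\label{lift}
Suppose that $\rbar$ is absolutely irreducible. Then $H^0(\Xsp,\CG_J)_\gm$ is, as a Hecke module, the reduction of a lattice in a space of automorphic forms whose Galois representations are potentially Barsotti--Tate of type $\tau_J$ at $p$.
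\end{lemma}
\begin{proof}
We may extend scalars so that the points of $\Xsp$ are rational. Let $A$ be the abelian variety at such a point. Then $B=\End_{\CO_F}(A)\otimes\Q$ is a totally definite quaternion algebra over $F$, split at the finite places not dividing $p$. The Dieudonn\'e module $M$ of $A$ satisfies $\Phi^2M=pM$. Hence $A[p^\infty]\cong E[p^\infty]\otimes\CO_F$ for a supersingular elliptic curve $E$, and
$$\CO_{B,p}:=\End_{\CO_F}(A[p^\infty])=\End(E[p^\infty])\otimes\CO_F.$$
At $v$, this is an Iwahori order if $|\Theta_v|$ is even, and the maximal order of a division algebra otherwise. Its unit group acts on the $\theta$-part of the Lie algebra of $A$ through the character $\alpha_\theta$ of its quotient $\mathsf T$.

The prime-to-$p$ Hecke orbit of our point is $B^\times\backslash(B\otimes\A_{\mathbf f})^\times/U^p\CO_{B,p}^\times$, and $\Xsp$ is a finite union of such orbits. The iterated residue along the $Z_\theta$ trivializes $\CK_{X/\CO}|_{\Xsp}$ Hecke-equivariantly. On $\Xsp$ we also have $\CL_\theta=\omega_{A,\theta}$. Thus the sections of $\CG_J$ on an orbit are the functions on $B^\times\backslash(B\otimes\A_{\mathbf f})^\times/U^p$ on which $\CO_{B,p}^\times$ acts by $\psi_J^{\kappa'}$. Here $\kappa'=\pm1$ depends only on conventions. These functions lift to functions transforming by the Teichm\"uller lift of $\psi_J^{\kappa'}$.

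After localizing at $\gm$, the Jacquet--Langlands correspondence transfers them to cuspidal representations of weight two. At $p$ these contain $V(\psi_J^{\kappa'})$, since $\psi_J$ is regular. The representations generated by $S$ contain $\Ind(1\otimes\chi^\kappa)$, where $\kappa=\pm1$ again depends only on conventions. Reduction and restriction to $\Xsp$ commute with the action of $\CO_{F,(p)}^\times\subset\GL_2(\Ap)$, so comparing central characters gives $\chi^\kappa=\chi^{\kappa'}$. The signs do not depend on $\chi$, so $\kappa=\kappa'$. With our normalization, the type is therefore $\tau_J$.
\end{proof}

\subsection{Deformation rings}
From now on we assume (H). Let $\varepsilon$ be the cyclotomic character, and let $\xi$ be $\varepsilon^{-1}$ times the Teichm\"uller lift of $\ol\varepsilon\det\rbar$. Since $p$ is odd, every lift $\rho$ of $\rbar$, local or global, has a canonical twist $\rho\otimes(\xi/\det\rho)^{1/2}$ with determinant $\xi$. For potentially Barsotti--Tate lifts of type $\tau$ or $\tau_J$, the twisting character is unramified at $p$.

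This twist exhibits the lifting rings as power series rings over those with determinant $\xi$, and we take $x_\theta$ and $y_\theta$ in the latter. We may therefore replace all Galois representations by their canonical twists, and all lifting rings by those with determinant $\xi$. Let $R^\square$ be the completed tensor product over $v|p$ of the universal lifting rings, and $R^{\tau'}$ its reduced $\CO$-flat potentially Barsotti--Tate quotient of type $\tau'$.

\begin{theorem}[{\cite[Thms.~7.1.1 and 7.2.1]{EGS}}]\label{egs}
There are distinct primes $\gp(\sigma)\subset R^\square$, for $\sigma\in W(\rbar)$, with the following properties.
\begin{enumerate}
\item If $\tau'$ is tame and non-scalar at every $v$, then the minimal primes of $R^{\tau'}/\varpi$ are the $\gp(\sigma)$ with $\sigma\in\JH(\sigma(\tau'))\cap W(\rbar)$.
\item If $R^\tau\ne0$, then the $J$ with $\sigma_J\in W(\rbar)$ form an interval $J_{\min}\subset J\subset J_{\max}$. The ring $R^\tau$ is a power series ring over
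$$\CO[[x_\theta,y_\theta]]_{\theta\in J_{\max}-J_{\min}}/(x_\theta y_\theta-p).$$
For $J$ in the interval, $\gp(\sigma_J)R^\tau$ is generated by $\varpi$, the $x_\theta$ for $\theta\in J-J_{\min}$, and the $y_\theta$ for $\theta\in J_{\max}-J$.
\end{enumerate}
\end{theorem}

The indexing of weights in \cite{EGS} differs from ours by a Frobenius shift, and possibly by complementation. This only renames the coordinates. To obtain (\ref{pJ}), we put $(x_\theta,y_\theta)=(p,1)$ for $\theta\in J_{\min}$, and $(x_\theta,y_\theta)=(1,p)$ for $\theta\notin J_{\max}$.

The Hecke algebra $\T_\gm$ of $S_\gm$ is reduced and $\CO$-flat, and it carries a lift of $\rbar$. This gives a map $R^\tau\to\T_\gm$. Hence $R^\tau$ acts on all the $S_{I,\gm}$, and on their quotients $G_{I,\gm}$. We choose these lifts compatibly as $U$ varies, by fixing a basis of the universal deformation over the inverse limit of the global deformation rings. Then $R^\tau$ acts by scalars on each automorphic representation, so its action commutes with that of $\GL_2(\Ap)$.

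\begin{proposition}\label{second}
For every $U$, the action of $R^\square$ on $G_{J,\gm}$ also factors through $R^{\tau_J}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{inj}, the Hecke algebra of $G_{J,\gm}$ is a quotient of the Hecke algebra of the lattice in Lemma~\ref{lift}. The latter is reduced and $\CO$-flat, so its Galois representation is classified at $p$ by a map from $R^{\tau_J}$. We now have two lifts of $\rbar$ to the Hecke algebra of $G_{J,\gm}$. They have the same traces, so they are conjugate. The condition defined by $R^{\tau_J}$ is invariant under conjugation.
\end{proof}

\section{The Jacquet--Langlands isomorphism}

\subsection{Patching}

\subsubsection{Auxiliary levels}
Fix $I$ and $\theta\notin I$. Let $M$ be either $S_{I\cup\{\theta\}}/S_I$ or $S_I/pS_{I\cup\{\theta\}}$, with the filtration of Corollary~\ref{exact}. We now indicate the level in the notation.

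Let $Q$ be a set of Taylor--Wiles primes. Thus each $w\in Q$ is prime to $p$ and the level, has norm $q_w\equiv1\bmod p$, and is such that $\rbar(\mathrm{Frob}_w)$ has distinct eigenvalues, one of which is chosen. Let $\Delta_Q$ be the maximal $p$-quotient of $\prod_{w\in Q}(\CO_F/w)^\times$. Let $U_Q$ be the kernel of the map $U_0(Q)\to\Delta_Q$ given by the ratio of the diagonal entries. Let $\gm_Q$ be the maximal ideal determined by $\gm$ and the chosen eigenvalues of the operators $U_w$.

\begin{lemma}\label{free}
Each $G_J(U_Q)_{\gm_Q}$ is free over $\F[\Delta_Q]$, and the $\Delta_Q$-coinvariants of $M(U_Q)_{\gm_Q}$ are isomorphic to $M(U)_\gm$ as a Hecke module.
\end{lemma}
\begin{proof}
The groups $U_Q$ and $U_0(Q)$ have the same central elements and the same unipotent elements. Pulling back a cone decomposition from level $U_0(Q)$ therefore makes $X(U_Q)\to X(U_0(Q))$ an \'etale $\Delta_Q$-torsor. So $R\Gamma(X_J(U_Q),\CG_J)$ is a perfect complex of $\F[\Delta_Q]$-modules. It is concentrated in degree zero by Proposition~\ref{van}. Thus $G_J(U_Q)$ has finite projective dimension over the Artinian local ring $\F[\Delta_Q]$, and is free. So is its direct summand $G_J(U_Q)_{\gm_Q}$.

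It follows that $M(U_Q)_{\gm_Q}$ is cohomologically trivial, so the norm identifies its coinvariants with its invariants. The proof of Corollary~\ref{exact} expresses $M$ as the space of sections of a sheaf. By \'etale descent, the invariants are therefore $M(U_0(Q))_{\gm_Q}$.

It remains to see that for every $I'$, projection to the chosen eigenvalues gives an isomorphism $S_{I'}(U)_\gm\to S_{I'}(U_0(Q))_{\gm_Q}$. We treat one prime $w$ at a time. Let $A,B\in\T_\gm$ be the roots of the Hecke polynomial at $w$, with $A$ lifting the chosen eigenvalue. The projection is a unit multiple of $U_w-B$. The composite of $U_w-B$ with the trace is the unit $q_wA-B$, so the projection is split injective. The two lattices have the same rank, since the conditions on $w$ exclude representations which are special at $w$.
\end{proof}

\subsubsection{The patched module}\label{sss:patch}
By local-global compatibility at the primes in $Q$, the group $\Delta_Q$ acts on $M(U_Q)_{\gm_Q}$ through the global deformation ring. The canonical twist does not affect this, since it is unramified at $Q$. Lemma~\ref{free} and (H) are therefore the required input for the Taylor--Wiles--Kisin construction, in the form for filtered modules given in \cite[\S2.2]{Ki2}; see also \cite[\S6.2]{EGS}. Its output is the following.
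\begin{itemize}
\item There are complete local Noetherian $\CO$-algebras $\CO_\infty=\CO[[z_1,\dots,z_h]]$ and $R_\infty=R^\tau\widehat\otimes_\CO R'$, with a local homomorphism $\CO_\infty\to R_\infty$, such that $\dim R_\infty/\varpi=h$. Here $R'$ is a power series ring over the completed tensor product of the lifting rings at the primes dividing the level.
\item There is a finite $R_\infty$-module $M_\infty$, killed by $p$, with an $R^\tau$-linear surjection onto $M(U)_\gm$.
\item There is a finite filtration of $M_\infty$ by $R_\infty$-submodules. Each graded piece $G_\infty$ is obtained by patching the modules $G_J(U_Q)_{\gm_Q}$, for one of the $J$ occurring in the filtration of $M$, and is finite free over $\CO_\infty/\varpi$.
\end{itemize}

\begin{lemma}\label{ass}
Every associated prime of such a graded piece $G_\infty$ lies over $\gp_J$. In particular $G_\infty=0$ if $\sigma_J\notin W(\rbar)$.
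\end{lemma}
\begin{proof}
Suppose that $G_\infty\ne0$. It has depth $h=\dim R_\infty/\varpi$, so each of its associated primes is a minimal prime of $R_\infty/\varpi$. The ring $R_\infty/\varpi$ is flat over $R^\tau/\varpi$, so such a prime lies over a minimal prime of $R^\tau/\varpi$. By Theorem~\ref{egs}(1), the latter is $\gp(\sigma)$ for some $\sigma\in\JH(\sigma(\tau))\cap W(\rbar)$.

By Proposition~\ref{second}, applied at the levels $U_Q$, the kernel of $R^\square\to R^{\tau_J}$ kills $G_\infty$. It is therefore contained in $\gp(\sigma)$. The non-zero rings $R^\tau/\varpi$ and $R^{\tau_J}/\varpi$ are equidimensional of the same dimension \cite{Ki1}, so $\gp(\sigma)$ is a minimal prime of $R^{\tau_J}/\varpi$. Hence $\sigma\in\JH(\sigma(\tau_J))$ by Theorem~\ref{egs}(1), and $\sigma=\sigma_J$ by Lemma~\ref{JH}.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
From here on we localize everything at $\gm$, and omit it from the notation.

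\subsubsection{Comparison of lattices}
First take $M=S_{I\cup\{\theta\}}/S_I$. Every $J$ occurring in its filtration contains $\theta$. For such a $J$ with $\sigma_J\in W(\rbar)$, we have $y_\theta\notin\gp_J$. By Lemma~\ref{ass}, $y_\theta$ is injective on every graded piece of $M_\infty$, and hence on $M_\infty$. Since $y_\theta x_\theta=p$ kills $M_\infty$, so does $x_\theta$. Therefore
$$x_\theta S_{I\cup\{\theta\}}\subset S_I.$$

Now take $M=S_I/pS_{I\cup\{\theta\}}$. No $J$ occurring in its filtration contains $\theta$, so the same argument shows that $y_\theta$ kills $M$. That is,
$$y_\theta S_I\subset pS_{I\cup\{\theta\}}=y_\theta x_\theta S_{I\cup\{\theta\}}.$$
Since $y_\theta$ is invertible on $S[1/p]$, this is the opposite inclusion. Theorem~\ref{B} follows.

\subsubsection{Proof of Corollary~\ref{C}}
Write $x_I=\prod_{\theta\in I}x_\theta$, and define $y_I$, $a_I$ and $b_I$ similarly. By Theorem~\ref{B}, multiplication by $x_I$ is a Hecke-equivariant isomorphism $S_I\to S$ of $R^\tau$-modules. Let $J^c=\Theta-J$.

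\begin{lemma}\label{torsion}
Multiplication by $a_Jb_{J^c}:\CF_J\to\CF_{J^c}$ induces an isomorphism $G_J\to\ol S_{J^c}[\gp_J]$.
\end{lemma}
\begin{proof}
Put $I=J^c$. If $\theta\in J$, then the endomorphism $x_\theta$ of $\ol S_I$ is the map $b_\theta:\ol S_I\to\ol S_{I\cup\{\theta\}}$ followed by an isomorphism. Since $\ol X$ is reduced, its kernel consists of the sections vanishing on every $X_{J'}$ with $\theta\notin J'$.

If $\theta\notin J$, then $y_\theta=x_\theta^{-1}p$ is the map $a_\theta:\ol S_I\to\ol S_{I-\{\theta\}}$ followed by an isomorphism. Its kernel consists of the sections vanishing on every $X_{J'}$ with $\theta\in J'$.

Thus $\ol S_I[\gp_J]$ is the space of sections vanishing on every $X_{J'}$ with $J'\ne J$. By (\ref{local}), the ideal of the union of these components is generated by $a_Jb_{J^c}$, whose annihilator is the ideal of $X_J$.
\end{proof}

Composing with $x_{J^c}$ gives part (1) of Corollary~\ref{C}. Part (2) follows, because $\gp_J$ maps into $\gm$ if $\sigma_J\in W(\rbar)$ and is the unit ideal otherwise.

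For part (3), let $|J|=j$. The image of $a_J:S_J\to S$ is $p^jS_J=y_JS$. Its reduction lies in $\Fil^j\ol S$, and maps onto the summand $G_J$ of $\gr^j\ol S$ by Corollary~\ref{exact}. The formula follows by descending induction on $j$.

\section{Valuations of eigenforms}

\subsection{The lower bound}
Let $f$ be as in Theorem~\ref{D}, and write $x_\theta(f)\in\CO$ for the eigenvalue of $x_\theta$ on $f$. Theorem~\ref{B} gives
\begin{equation}\label{prim}
f/x_I(f)\in S_I-\varpi S_I\qquad\text{for all }I\subset\Theta.
\end{equation}
Define a function on $[0,1]^\Theta$ by
$$\Psi(\mu)=\sum_\theta\min(v_\theta,\mu_\theta).$$
Along $X_J$, the valuations of the $a_\theta$ form the vertex $\one_{J^c}$. Taking $I=J^c$ in (\ref{prim}) gives
\begin{equation}\label{vertex}
\val_J(f)\ge\sum_{\theta\notin J}v_\theta=\Psi(\one_{J^c}).
\end{equation}

\subsubsection{Local expansions}
Let $\ol P\in Y(\Fpbar)$, and let $T$ be as in (\ref{local}). For $\theta\notin T$, the partial degree $\deg_\theta$ is constantly $0$ or constantly $1$ on the points reducing to $\ol P$. These values define a face $\Pi\cong[0,1]^T$ of the cube. Its vertices are the $\one_{J^c}$ for which $\ol P\in X_J$.

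Trivializing $\CF$, we can expand $f$ uniquely in the ring (\ref{local}) as
$$f=\sum_{n\in\Z^T}c_n\prod_{n_\theta\ge0}a_\theta^{n_\theta}\prod_{n_\theta<0}b_\theta^{-n_\theta},\qquad c_n\in R_0.$$
Let $\val c_n$ be the least valuation of a coefficient of $c_n$. For $c_n\ne0$, define an affine function on $\Pi$ by
$$L_n(\mu)=\val c_n+\sum_{n_\theta\ge0}n_\theta\mu_\theta-\sum_{n_\theta<0}n_\theta(1-\mu_\theta).$$
At a point $P$ reducing to $\ol P$, the $n$th term has valuation at least $L_n(\deg P)$, with equality if $T=\Theta$.

Suppose that $\ol P\in X_J$. For each $\theta\in T$, one of $a_\theta,b_\theta$ is a coordinate on $X_J$ at $\ol P$, and the other is $p$ times its inverse. The monomials above thus become powers of $p$ times distinct Laurent monomials in these coordinates. The valuation of $f$ along the branch of $X_J$ through $\ol P$ is therefore $\min_nL_n(\one_{J^c})$. In particular,
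\begin{equation}\label{branch}
L_n(\one_{J^c})\ge\val_J(f)\qquad\text{for all }n.
\end{equation}

\subsubsection{From the vertices to the face}

\begin{lemma}\label{affine}
We have $L_n\ge\Psi$ on $\Pi$ for all $n$. Suppose that $\mu\in\Pi$ satisfies $0<\mu_\theta<1$ and $\mu_\theta\ne v_\theta$ for all $\theta\in T$. Then $L_n(\mu)>\Psi(\mu)$ unless $n$ is the characteristic function of $\{\theta\in T\mid\mu_\theta<v_\theta\}$.
\end{lemma}
\begin{proof}
Up to a constant, $L_n-\Psi$ is the sum over $\theta\in T$ of the one-variable functions $n_\theta\mu_\theta-\min(v_\theta,\mu_\theta)$. Each has slopes $n_\theta-1$ and $n_\theta$. Since $n_\theta$ is an integer, each is monotone. The minimum of $L_n-\Psi$ is therefore attained at a vertex of $\Pi$, where it is non-negative by (\ref{vertex}) and (\ref{branch}). If $L_n-\Psi$ vanishes at the given $\mu$, then $\mu$ is an interior minimum at which the function is differentiable. All its slopes at $\mu$ then vanish, and this determines $n$.
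\end{proof}

Part (1) of Theorem~\ref{D} is immediate from the lemma.

\subsection{Sharpness}

\subsubsection{The leading term}
Let $\mu$ be as in part (2), and put $J=\{\theta\mid\mu_\theta<v_\theta\}$. Then $v_\theta>0$ for $\theta\in J$, and $v_\theta<1$ for $\theta\notin J$. Hence every generator of $\gp_J$ acts on $f$ by an element of $\varpi\CO$.

As a section of $\CF_{J^c}$, the element $f/x_{J^c}(f)$ of $S_{J^c}$ is $g=b_{J^c}f/x_{J^c}(f)$. By (\ref{prim}), its reduction is a non-zero element of $\ol S_{J^c}[\gp_J]$. By Lemma~\ref{torsion}, this reduction is $a_Jb_{J^c}g_0$ for some non-zero $g_0\in G_J$. By Proposition~\ref{inj}, there is a superspecial point $\ol P$ at which $g_0$ does not vanish.

In the expansion of $g$ at $\ol P$, the coefficient of the monomial $a_Jb_{J^c}$ is then a unit. This coefficient is $c_{\one_J}/x_{J^c}(f)$. Therefore
\begin{equation}\label{lead}
L_{\one_J}(\mu')=\sum_{\theta\notin J}v_\theta+\sum_{\theta\in J}\mu'_\theta\qquad\text{for all }\mu'\in[0,1]^\Theta,
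\end{equation}
and in particular $L_{\one_J}(\mu)=\Psi(\mu)$. By Lemma~\ref{affine}, every other term of the expansion of $f$ has strictly larger valuation at a point with partial degrees $\mu$. This proves part (2).

\subsubsection{Completion of the proof}
Given $J'\subset\Theta$, apply the above with $\mu$ very close to the vertex $\one_{J'^c}$. The set $J$ is then independent of $\mu$, so the right side of (\ref{lead}) agrees with $\Psi$ at this vertex by continuity. The superspecial point $\ol P$ lies on $X_{J'}$, so (\ref{branch}) gives
$$\val_{J'}(f)\le L_{\one_J}(\one_{J'^c})=\Psi(\one_{J'^c}).$$
Together with (\ref{vertex}), this proves part (3) and completes the proof of Theorem~\ref{D}.

Finally, part (3) shows that the reduction of $f$ is non-zero on $X_J$ if and only if $J\supset J_f$. In particular it is non-zero on $X_{J_f}$, and vanishes on every other $X_J$ with $|J|\le|J_f|$. This is Corollary~\ref{E}.

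\end{document}
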